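\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\usepackage{natbib}
\usepackage{url}

\title{A short proof that the existence of polyhedral invariants is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\qstart}{q_{\text{start}}}
\newcommand{\qacc}{q_{\text{acc}}}
\newcommand{\qbad}{q_{\text{bad}}}
\DeclareMathOperator{\conv}{conv}


\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Monniaux's theorem that no algorithm decides whether a linear program over $\bbZ$ or $\bbQ$ has a polyhedral inductive invariant excluding a given control location. The same argument lowers the number of variables from $6$ to~$4$.
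\end{abstract}

\section{Introduction}
A static analyzer based on abstract interpretation~\citep{CousotCousot77} proves that a bad control location is unreachable by attaching to each location a set of variable values, taken from an \emph{abstract domain}.
This family of sets is an \emph{inductive invariant} if it contains the initial state and no transition leads out of it.
It is \emph{suitable} if, in addition, the set attached to the bad location is empty.

In the domain of convex polyhedra~\citep{CousotHalbwachs78}, each set is given by finitely many linear inequalities.
If their left-hand sides are fixed beforehand and the program uses linear arithmetic, then the existence of a suitable invariant is a sentence of linear arithmetic, and can be decided.
For arbitrary polyhedra, analyzers rely on heuristics such as widening.

\cite{Monniaux2019} asked whether a decision procedure could replace these heuristics, and showed that it cannot if a quadratic guard is allowed.
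For linear programs, undecidability was first obtained for nonconvex invariants: quantifier-free formulas of linear integer arithmetic~\citep{Shoham2018} and semilinear sets~\citep{Fijalkow2025}.
\cite{Monniaux2026} then settled the convex case, with deterministic programs, closed guards and $6$ variables.
His proof has two halves.
For a terminating counter machine, he builds an invariant by relaxing the inequalities of a convex hull with a family of slack functions, scaled by a factor that must satisfy a list of constraints.
For a nonterminating one, he rules out invariants by means of recession cones.

In this paper, we prove the same theorem from a single short lemma.
We keep two of Monniaux's ideas: storing values on a parabola, so that their convex combinations can be recognized~\citep{Monniaux2019}, and recognizing them with a loop that rewinds the parabola~\citep{Monniaux2026}.
What is new is that this loop also performs the zero tests of the machine.
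As a result, the invariant is just the convex hull of the reachable states and of some explicit boxes.
Nonterminating machines need not be studied at all, because accepting and rejecting machines are recursively inseparable.
That device is classical~\citep{Rogers67}; see \cite{Felgenhauer2018} for counter machines, and \cite{Kuznetsov2019} for a similar use in logic.

The proof uses basic facts on bounded polyhedra~\citep{Schrijver98} and the simulation of Turing machines by $2$-counter machines~\citep{Minsky67}.

\section{Reduction from two-counter machines}
Program variables range over $\bbS \in \{\bbZ,\bbQ\}$.
We regard polyhedra as subsets of $\bbQ^n$; when $\bbS=\bbZ$, inductiveness concerns only their integer points.

A \emph{$2$-counter machine} has a finite set $Q$ of control locations, including a starting location $\qstart$ and two halting locations $\qacc$ and $\qbad$.
Its counters $x_1,x_2 \in \bbN$ are initially zero.
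Each location $q$ designates a counter $i(q) \in \{1,2\}$, chosen arbitrarily if $q$ is halting.
At a nonhalting location~$q$, the machine reads the bit $e=\min(x_{i(q)},1)$, adds $c(q,e) \in \{-1,0,1\}$ to $x_{i(q)}$, and moves to $d(q,e) \in Q$; we require $c(q,0) \geq 0$.
The machine \emph{accepts} if it reaches $\qacc$ and \emph{rejects} if it reaches $\qbad$.
From a Turing machine and an input, one can compute a $2$-counter machine that accepts, rejects or runs forever just as the Turing machine does on that input~\citep[Chapter~14]{Minsky67}.

We represent an integer $n$ by the point $\hat{n}=(n,n^2)$, and call $y-t^2$ the \emph{defect} of a pair $(t,y)$.
For $k \in \bbZ$, the map
\[ \tau_k(t,y)=(t+k,\; y+2kt+k^2) \]
is affine with integer coefficients and preserves the defect.
In particular, it sends $\hat{n}$ to $\widehat{n+k}$.

The program associated with a machine has the same control locations, with $\qbad$ as its bad location.
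Its $6$ variables form three pairs $\ve{u}_1$, $\ve{u}_2$ and $(t,y)$.
It starts at $\qstart$ with all variables zero.
Each nonhalting location $q$ has the following outgoing transitions:
\begin{itemize}
\item a \emph{rewinding} transition, with guard $t \geq 2$, which applies $\tau_{-1}$ to $(t,y)$ and stays at~$q$;
\item for each $e \in \{0,1\}$, a \emph{machine} transition to $q'=d(q,e)$, with guard $(t,y)=\hat{e}$, which applies $\tau_{c(q,e)}$ to $\ve{u}_{i(q)}$ and then copies $\ve{u}_{i(q')}$ into $(t,y)$.
\end{itemize}
The three guards are closed convex polyhedra, and the program is deterministic since they are disjoint.
All updates are affine with integer coefficients.

Let the state $(q,\hat{x}_1,\hat{x}_2,\hat{x}_{i(q)})$ represent the configuration $(q,x_1,x_2)$ of the machine.
From this state, if $q$ is nonhalting, the program rewinds until $(t,y)=\hat{e}$ with $e=\min(x_{i(q)},1)$.
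It then takes the machine transition for $e$, which leads to the state representing the next configuration.
Thus, over $\bbZ$ as over $\bbQ$, the program stops at $\qacc$ if the machine accepts, and at $\qbad$ if the machine rejects.
Throughout its run, all variables lie in $\bbN$ and $y=t^2$.

In the reduction of \cite{Monniaux2026}, the loop rewinds a clock, and the tests of the machine are evaluated directly on the counters.
A convex combination of reachable states that would take different branches may then execute an instruction, and the invariant has to make room for the outcome.
Here, the guard of a machine transition will select a face of the invariant spanned by reachable states, all of which take that transition.

We need one identity. For any constants $a$ and $b$, the function
\[ \ell_{a,b}(t,y) \;=\; (y-t^2)+(t-a)(t-b) \;=\; y-(a+b)t+ab \]
is affine.
It vanishes on a tangent of the parabola if $a=b$, and on a secant otherwise.
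We apply $\ell_{a,b}$ and the defect to points of $\bbQ^6$ through their last two coordinates $(t,y)$.

\begin{lemma}\label{lem:acceptance}
  If the machine accepts, then the program has a suitable inductive invariant made of bounded polyhedra.
\end{lemma}

\begin{proof}
  Let $R_q \subseteq \bbN^6$ be the set of vectors that the program reaches at location~$q$.
  These sets are finite, and $R_{\qbad}=\emptyset$.
  Choose a cube $K=[0,M]^6$ containing all of them, and put
  \[ J=\{ \ve{z} \in K \mid t \in \bbZ \text{ and } y-t^2 \geq 1 \},
     \qquad I_q=\conv(R_q \cup J) \text{ for } q \neq \qbad, \]
  and $I_{\qbad}=\emptyset$.
  The set $J$ is a finite union of boxes, one for each value of $t$, so each $I_q$ is a bounded polyhedron.
  We have $R_q \subseteq I_q$ for all $q$; in particular, the initial state is included.
  We check inductiveness over $\bbQ$, which implies it over~$\bbZ$.

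  \emph{Machine transitions.}
  Let $\ve{z} \in I_q$ satisfy the guard $(t,y)=\hat{e}$ of a transition from $q$ to $q'$, so that $\ell_{e,e}(\ve{z})=0$.
  The affine function $\ell_{e,e}$ is positive on $J$ and equals $(t-e)^2$ on~$R_q$.
  Hence $\ve{z}$ is a convex combination of points of $R_q$ with $t=e$.
  These points satisfy the guard, so the update sends them into~$R_{q'}$.
  Being affine, it sends $\ve{z}$ into $\conv R_{q'} \subseteq I_{q'}$.

  \emph{Rewinding transitions.}
  Rewinding sends $R_q \cap \{t \geq 2\}$ into $R_q$.
  It also sends $J \cap \{t \geq 2\}$ into $J$: the defect is unchanged, $t$ remains an integer, and $t$ and $y$ decrease while staying positive.
  As the update is affine, it is now enough to show that every vertex $\ve{z}$ of the bounded polyhedron $I_q \cap \{t \geq 2\}$ lies in $R_q \cup J$.

  This is true if $\ve{z}$ is a vertex of $I_q$.
  Otherwise, $\ve{z}$ is the point where an edge of $I_q$ crosses the hyperplane $t=2$.%
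  \footnote{Let $F \neq \{\ve{z}\}$ be the smallest face of $I_q$ containing $\ve{z}$. In every direction of $F$, a short segment centered at $\ve{z}$ lies in $I_q$, and it cannot lie in $\{t \geq 2\}$ because $\ve{z}$ is a vertex of the intersection. So $t=2$ at $\ve{z}$ and no direction of $F$ keeps $t$ constant, whence $\dim F=1$.}
  The endpoints of this edge are in $R_q \cup J$, so they have nonnegative defects and integer $t$-coordinates $a<2<b$.
  Thus $\ell_{a,b}$ is nonnegative at both endpoints, and therefore at~$\ve{z}$.
  This says that the defect of $\ve{z}$ is at least $(2-a)(b-2) \geq 1$.
  Since $\ve{z} \in I_q \subseteq K$, we get $\ve{z} \in J$.
\end{proof}

\begin{theorem}[\citealp{Monniaux2026}]\label{thm:main}
  Over $\bbZ$ as well as over $\bbQ$, no algorithm decides whether a program with linear arithmetic has a polyhedral inductive invariant that is empty at a given control location.
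  This holds even for deterministic programs with $6$ numerical variables whose guards are conjunctions of non-strict inequalities.
  It also holds if the polyhedra are required to be bounded.
\end{theorem}

\begin{proof}
  Suppose that some algorithm decides one of these problems.
  Let $D$ be the following Turing machine, which always halts.
  Given the code of a Turing machine~$T$, it builds the $2$-counter machine simulating $T$ on that code, and submits the associated program to the algorithm.
  It rejects if a suitable invariant exists, and accepts otherwise.

  Run $D$ on its own code.
  If it accepts, then Lemma~\ref{lem:acceptance} provides a suitable bounded polyhedral invariant, so it rejects.
  If it rejects, then the program reaches $\qbad$ and has no suitable invariant of any kind, so it accepts.
  Both cases are contradictory.
\end{proof}

The two remarks below are not needed for the theorem.
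The first recovers a complement stated by \cite{Monniaux2026}, using the standard argument for effectively inseparable sets~\citep{Rogers67}.
The second improves on his number of variables.

\begin{remark}
  Each of these problems is many-one complete among recursively enumerable sets.
\end{remark}

\begin{proof}
  Whether given rational polyhedra form a suitable invariant is decidable in linear arithmetic, so an exhaustive search semidecides the problem.
  Let $E$ be recursively enumerable.
  By Kleene's recursion theorem, we can compute from $n$ a Turing machine $T_n$ that interleaves two searches: it accepts upon finding that $n \in E$, and rejects upon finding a suitable invariant for the program associated with $T_n$ itself.
  It cannot reject, since that program would then reach $\qbad$ despite having a suitable invariant.
  So if $n \in E$, then $T_n$ accepts and Lemma~\ref{lem:acceptance} gives an invariant.
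  If $n \notin E$, the second search goes on forever and there is none.
\end{proof}

\begin{remark}\label{rem:four}
  Theorem~\ref{thm:main} still holds with $4$ numerical variables and a single control location besides the bad one.
\end{remark}

\begin{proof}
  We pack a configuration into one integer, in the manner of \cite{Minsky67} and \cite{Conway72}.
  Let $Q=\{0,\dots,s-1\}$ and $p=6s$, and give $(q,x_1,x_2)$ the code $n=2^{x_1}3^{x_2}s+q$.
  If $n=pk+e$ with $0 \leq e<p$, then $e=rs+q$ and $2^{x_1}3^{x_2}=6k+r$ with $0 \leq r<6$.
  Moreover, $x_1>0$ iff $2 \mid r$, and $x_2>0$ iff $3 \mid r$.
  So $e$ determines $q$ and, if $q$ is nonhalting, the next location $q'$ and the factor $\mu \in \{1,2,3,\frac12,\frac13\}$ by which $6k+r$ is multiplied.
  The next code is $\alpha_e k+\beta_e$, where $\alpha_e=\mu p$ and $\beta_e=\mu rs+q'$.
  Both are integers, since only positive counters are decremented.

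  The program has variables $(u,v,t,y)$, starts from $(\hat{0},\hat{n}_0)$ where $n_0$ is the initial code, and has these transitions:
  \begin{itemize}
  \item if $t \geq p$, it rewinds by applying $\tau_1$ to $(u,v)$ and $\tau_{-p}$ to $(t,y)$;
  \item if $(t,y)=\hat{e}$, where $0 \leq e<p$ determines a nonhalting location, it sets the variables to
    $(0,\;0,\;\alpha_e u+\beta_e,\;\alpha_e^2 v+2\alpha_e\beta_e u+\beta_e^2)$;
  \item if $(t,y)=\hat{e}$, where $0 \leq e<p$ determines $\qbad$, it moves to the bad location.
  \end{itemize}
  From $(\hat{0},\hat{n})$ it rewinds to $(\hat{k},\hat{e})$.
  It then stops if $q=\qacc$, enters the bad location if $q=\qbad$, and otherwise goes to $(\hat{0},\hat{n}')$, where $n'$ is the next code.

  Suppose that the machine accepts, and let $M$ be the largest code in its run.
  All reachable vectors lie in the bounded polyhedron
  \[ K=\{ (u,v,t,y) \geq \ve{0} \mid u+t \leq M,\; v \leq 2Mu,\; y \leq M^2 \}. \]
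  Define $J$ from this $K$ as before.
  Rewinding sends $J \cap \{t \geq p\}$ into $J$: the pair $(t,y)$ is handled as before, $u$ and $v$ stay nonnegative, $u+t$ does not increase, and $v+2u+1 \leq 2M(u+1)$ because $u \leq M-1$.
  The rest of the proofs of Lemma~\ref{lem:acceptance} and Theorem~\ref{thm:main} is unchanged, with the threshold $p$ in place of~$2$.
\end{proof}

\section{Conclusion}
Once the rewinding loop carries out the zero tests, the undecidability of the existence of polyhedral invariants comes down to two properties of the parabola.
A tangent touches it at only one point, which takes care of machine transitions.
A chord between two of its integer points passes at least $1$ above it at each intermediate integer, which takes care of rewinding.

\cite{Monniaux2026} used $6$ variables, or $7$ with a single control location, and left dimensions $2$ to $5$ open.
Remark~\ref{rem:four} settles dimension $4$, and also dimension $5$ by adding a variable that stays zero.
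Our argument does not cover dimensions $2$ and~$3$.

\end{document}
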